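\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,fullpage,enumitem,hyperref}
\setlist[enumerate]{leftmargin=2em,label=(\arabic*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbf G}
\newcommand{\g}{\mathfrak g}
\newcommand{\D}{\mathbf D}
\newcommand{\E}{\mathcal E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\W}{\mathcal W}
\newcommand{\Mo}{\mathcal M}
\newcommand{\Egs}{E_{GS}}
\newcommand{\esol}{\epsilon_{sol}}
\newcommand{\rd}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\brk}[1]{\langle#1\rangle}
\newcommand{\pfstep}[1]{\vskip.5em\noindent{\bf #1.}}

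\begin{document}

\title[A-priori bounds for Yang--Mills waves]{The hyperbolic Yang--Mills equation in the caloric gauge. A-priori bounds without small energy dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the energy critical hyperbolic Yang--Mills equation on $\R^{1+4}$ in the caloric gauge. Oh and Tataru bounded the controlling $S^1$-norm of a solution in terms of its energy and caloric size, provided that its energy dispersion is sufficiently small.

We remove the smallness hypothesis for all energies below twice the ground state energy. Thus the scattering norm in the Threshold Theorem is bounded by a function of the energy alone. At arbitrary energy we find the optimal hypothesis: the bound holds exactly when the energy dispersion stays below that of the caloric solitons. We also give explicit criteria which require no gauge condition. All of these results follow from a bubbling theorem for sequences of solutions.
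\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The large data theory of the $(4+1)$-dimensional hyperbolic Yang--Mills equation was developed by Oh and Tataru \cite{OT1,OT2,OT3,OT4}, following the small data theorem of Krieger and Tataru \cite{KT}. Its analytic core is the main estimate of \cite{OT2}, which controls solutions of \emph{small energy dispersion}. The admissible size of the energy dispersion comes out of an induction on energy and is not explicit.

In this paper we determine how much of that hypothesis is needed. Below twice the ground state energy it can be deleted (Theorem~\ref{thm:sub}). At any energy, solitons are the only obstruction to the a-priori bound (Theorem~\ref{thm:sharp}).

\subsection{Hyperbolic Yang--Mills equation on \texorpdfstring{$\R^{1+4}$}{R1+4}}
Fix a compact noncommutative matrix group $\G$ and a bi-invariant inner product on its Lie algebra $\g$. Indices are raised with the Minkowski metric $\mathbf m=\mathrm{diag}(-1,1,1,1,1)$, and roman indices are spatial. To a $\g$-valued $1$-form $A$ we associate
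\[
\D_\alpha=\rd_\alpha+[A_\alpha,\cdot\,],\qquad F_{\alpha\beta}=\rd_\alpha A_\beta-\rd_\beta A_\alpha+[A_\alpha,A_\beta].
\]
The equation under study is
\begin{equation}\label{eq:ym}
\D^\alpha F_{\alpha\beta}=0.
\end{equation}
It is invariant under the gauge transformations $A\mapsto OAO^{-1}-\rd O\,O^{-1}$ and the scaling $A\mapsto\lambda A(\lambda\,\cdot)$. We write $A_x$ for the spatial part of $A$. The data at a fixed time are $(a_j,e_j)=(A_j,F_{0j})$, and they obey the Gauss equation $\D^je_j=0$. If $f$ is the curvature of $a$ and $|f|^2=\sum_{j<k}|f_{jk}|^2$, the conserved energy is $\int|e|^2+|f|^2\,dx$.

A connection on $\R^4$ is \emph{harmonic} if $\D^kf_{kj}=0$. The ground state energy $\Egs$ is the least energy of a non-flat harmonic connection.

\subsection{The caloric gauge and caloric solitons}
The Yang--Mills heat flow of $a\in\dot H^1(\R^4)$ is the solution of
\begin{equation}\label{eq:heat}
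\rd_sA_j=\D^kF_{kj},\qquad A(0)=a.
\end{equation}
The \emph{caloric size} of $a$ is $\Q(a)=\int_0^\infty\nrm{F(s)}_{L^3}^3\,ds$, taken to be $\infty$ if the flow is not global. One says that $a$ is \emph{caloric} if $\Q(a)<\infty$ and $A(s)\to0$ in $\dot H^1$ as $s\to\infty$.

A \emph{caloric wave} on a closed, possibly unbounded, interval $I$ is a finite energy solution of \eqref{eq:ym} in the sense of \cite[Theorem~1.13]{OT2}. In particular $A_x(t)$ is caloric for all $t\in I$. It is \emph{regular} if $\rd_{t,x}A\in C(I;H^N)$ for every $N$. We write $\nrm{A}_{S^1[I]}$ for the norm of $A_x$ in the space $S^1[I]$ of \cite[Section~4.1]{OT2}. With $P_k$ the Littlewood--Paley projections, the \emph{energy dispersion} and its truncated version are
\[
\nrm{F}_{ED[I]}=\sup_{k\in\mathbb Z}2^{-2k}\nrm{P_kF}_{L^\infty(I\times\R^4)},\qquad
\nrm{F}_{ED_{\geq m}[I]}=\sup_{k\geq m}2^{-2k}\nrm{P_kF}_{L^\infty(I\times\R^4)}.
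\]

\begin{definition}
We denote by $\W(\E,\Q)$ the class of caloric waves with energy at most $\E$ such that $\Q(A_x(t))\leq\Q$ for all $t\in I$.

A \emph{caloric soliton} with velocity $v\in\R^4$, $|v|<1$, is a travelling wave
\[
A_j(t,x)=a_j(x-vt),\qquad A_0(t,x)=-v^ka_k(x-vt),
\]
whose \emph{profile} $a\neq0$ is caloric and solves
\begin{equation}\label{eq:profile}
(\delta^{k\ell}-v^kv^\ell)\D_\ell f_{kj}=0.
\end{equation}
\end{definition}

For such a wave $e_j=-v^kf_{kj}$, and \eqref{eq:profile} is equivalent to \eqref{eq:ym}. Caloric solitons are Lorentz transforms of harmonic connections, and they are regular caloric waves (Lemma~\ref{lem:soliton}).

\subsection{The main results}
The first result makes no assumption on the energy dispersion.

\begin{theorem}[A-priori bounds up to the threshold]\label{thm:sub}\
\begin{enumerate}
\item There is a non-decreasing function $M:[0,2\Egs)\to[0,\infty)$ such that every caloric wave on $I$ with energy at most $\E<2\Egs$ obeys
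\[
\nrm{A}_{S^1[I]}\leq M(\E).
\]
\item For each $\Q$ there is $\delta(\Q)>0$ such that the $S^1$-norm is bounded on $\W(2\Egs+\delta(\Q),\Q)$.
\end{enumerate}
\end{theorem}

The Threshold Theorem \cite[Theorem~1.8]{OT4} states that each solution in (1) is global and has a finite $S^1$-norm. The new point is that the bound depends only on the energy. By \cite[Theorem~5.1]{OT2}, the same is then true of the constants in the global frequency envelope, higher Sobolev and weak Lipschitz estimates. The range in (1) is optimal, because non-scattering solutions of energy $2\Egs$ exist; see \cite{Je} and \cite[Section~1.2]{OT4}.

For general energies, define
\[
\esol(\E,\Q)=\inf\{\nrm{F}_{ED[\R]}:\ A\in\W(\E,\Q)\text{ is a caloric soliton}\},\qquad\inf\emptyset=\infty.
\]

\begin{theorem}[The sharp energy dispersion threshold]\label{thm:sharp}
Let $\E,\Q,T<\infty$ and $\epsilon<\esol(\E,\Q)$. Let $A\in\W(\E,\Q)$ be a wave on $I$.
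\begin{enumerate}
\item If $\nrm{F}_{ED[I]}\leq\epsilon$, then $\nrm{A}_{S^1[I]}\leq M(\E,\Q,\epsilon)$.
\item If $\nrm{F}_{ED_{\geq m}[I]}\leq\epsilon$ and $|I|\leq2^{-m}T$ for some $m$, then $\nrm{A}_{S^1[I]}\leq M(\E,\Q,\epsilon,T)$.
\end{enumerate}
If $\esol(\E,\Q)$ is finite, then it is attained and positive, and \textup{(1)} fails for $\epsilon=\esol(\E,\Q)$.
\end{theorem}

Statements (1) and (2) were proved in \cite[Theorems~1.16 and 1.20]{OT2} for sufficiently small $\epsilon$ and $T$. Since $\nrm{F}_{ED}\lesssim\E^{1/2}$ in any case, the hypothesis of (1) is void when $\W(\E,\Q)$ contains no soliton. It can also be dropped at every energy if the caloric size is controlled in moving frames.

\begin{theorem}\label{thm:lorentz}
Let $A\in\W(\E,\Q)$ be a regular wave on $\R$. Suppose that for every Lorentz boost $\Lambda$ with Lorentz factor at most $\E/(2\Egs)$, the pullback $\Lambda^*A$ is gauge equivalent to a caloric wave on $\R$ of caloric size at most $\Q$ at all times. Then $\nrm{A}_{S^1[\R]}\leq M(\E,\Q)$.
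\end{theorem}

The next theorem has explicit thresholds and assumes nothing about the gauge or the heat flow. It uses the Morrey norms
\[
\nrm{u}_{\Mo^p}=\sup_{x,r}r^{2-\frac4p}\nrm{u}_{L^p(B_r(x))}.
\]

\begin{theorem}[Criteria in an arbitrary gauge]\label{thm:free}
Let $1<p<2$. There is $\epsilon_0>0$, depending only on $\G$ and $p$, with the following property. Let $A$ solve \eqref{eq:ym}, with $(A,\rd_tA)\in C(I;H^N\times H^{N-1})$ for all $N$ and with energy at most $\E$, where $\E\geq1$. Assume that either
\[
\textup{(a)}\ \ \sup_{t\in I}\nrm{f(t)}_{\Mo^p}\leq\epsilon_0,\qquad\text{or}\qquad
\textup{(b)}\ \ \sup_{t\in I}\nrm{A_x(t)}_{L^4}\leq\epsilon_0\,\E^{-\frac14}.
\]
Then $A$ is gauge equivalent to a caloric wave $\tilde A$ with $\nrm{\tilde A}_{S^1[I]}\leq M(\E)$.
\end{theorem}

Condition (a) is gauge invariant, and its threshold is independent of the energy. Condition (b) holds for every wave in $\W(\E,\Q)$ of sufficiently small energy dispersion, by \cite[Proposition~3.2]{OT2} and \eqref{eq:sob} below.

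All four theorems are derived from the following one.

\begin{theorem}[Bubbling for sequences]\label{thm:bubble}
Let $A^n\in\W(\E,\Q)$ be waves on $I_n$ with $\nrm{A^n}_{S^1[I_n]}\to\infty$, the value $\infty$ being allowed. Along a subsequence there are points $z_n=(t_n,x_n)$, scales $r_n\in2^{\mathbb Z}$ and a velocity $|v|<1$ such that:
\begin{enumerate}
\item The intervals $r_n^{-1}(I_n-t_n)$ exhaust $\R$.
\item The waves $r_nA^n(z_n+r_n\,\cdot)$ converge weakly, in the sense of Lemma~\ref{lem:compact}, to a limit $A$ with $\iota_VF=0$, where $V=\rd_t+v^k\rd_k$.
\item The data of $A$ at $t=0$ are those of a caloric soliton in $\W(\E,\Q)$ with velocity $v$.
\end{enumerate}
\end{theorem}

\begin{remark}
The functions $M$ are obtained by compactness and are not explicit. Also, we do not decide whether caloric solitons exist at large energies. By Theorem~\ref{thm:sharp}, their non-existence is equivalent to a bound $\nrm{A}_{S^1}\leq M(\E,\Q)$ on every class $\W(\E,\Q)$.
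\end{remark}

The closest earlier result is the Dichotomy Theorem \cite[Theorem~1.11]{OT4}, which extracts a soliton from a single non-scattering solution. Its proof follows the method of Sterbenz and Tataru \cite{ST1,ST2} for wave maps, whose conclusions are likewise not uniform in the solution; see \cite[Section~11]{Tao7}. Uniform bounds were obtained by concentration compactness for wave maps into hyperbolic targets \cite{KS,Tao7} and for the Maxwell--Klein--Gordon equation \cite{KL}. Krieger and L\"uhrmann \cite[Section~1.1]{KL} expected such bounds for Yang--Mills below the ground state energy.

A single solution comes with a distinguished light cone, whereas a sequence does not. We find one by counting. If the $S^1$-norm is large, there are many separated points of concentration. Seen from one of them, the others lie at many different distances, so one of these distances corresponds to an annulus that carries almost no energy. This suffices to run the monotonicity formula in a cone. Counting concentration points to prove spacetime bounds is familiar from semilinear equations \cite{Bo,Na,TaoNLW}. The monotonicity formula, the distinction between null and time-like concentration, and the choice of good times by a maximal function come from \cite{ST2,OT4}. The caloric gauge lets us work with weak limits throughout, so no profile decomposition or stability theory is needed.

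\subsection{Overview of the paper}
\begin{itemize}[leftmargin=2em]
\item {\bf Section~\ref{sec:prelim}} fixes notation and states the results that we quote.
\item {\bf Section~\ref{sec:weak}} shows that the caloric gauge survives weak limits.
\item {\bf Section~\ref{sec:rigid}} analyzes null, self-similar and stationary limits.
\item {\bf Section~\ref{sec:cone}} extracts a soliton from energy that stays inside a light cone.
\item {\bf Section~\ref{sec:count}} contains the counting argument and proves Theorem~\ref{thm:bubble}.
\item {\bf Section~\ref{sec:pfs}} deduces Theorems~\ref{thm:sub}--\ref{thm:free}.
\end{itemize}

\section{Notation, conventions and other preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
Implicit constants may depend on $\G$, and subsequences are not relabelled. We use the embedding $\dot H^1\subset L^4$ and Kato's inequality $|\nabla|u||\leq|\D u|$ freely. We also need the refined Sobolev inequalities \cite{GMO}
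\begin{equation}\label{eq:sob}
\nrm{u}_{L^4}^2\lesssim\nrm{\nabla u}_{L^2}\sup_k2^{-k}\nrm{P_ku}_{L^\infty},\qquad
\nrm{u}_{L^3}^3\lesssim\nrm{\nabla u}_{L^2}^2\sup_k2^{-2k}\nrm{P_ku}_{L^\infty}.
\end{equation}

Put $(\iota_XF)_\beta=X^\alpha F_{\alpha\beta}$ and $S=t\rd_t+x^k\rd_k$. The Lagrangian and the energy-momentum tensor are
\[
\mathcal L=\tfrac12\brk{F_{\alpha\beta},F^{\alpha\beta}},\qquad T_{\alpha\beta}=2\brk{F_{\alpha\gamma},F_\beta{}^\gamma}-\mathbf m_{\alpha\beta}\mathcal L.
\]
Then $T_{00}=|e|^2+|f|^2$, the trace of $T$ is $-\mathcal L$, and $\rd^\alpha T_{\alpha\beta}=0$ for regular solutions. Moreover $T(Y,Z)\geq0$ for future causal vectors $Y,Z$, so energy propagates with speed at most one.

Let $X$ be a future unit time-like vector. Let $\mathsf e=|\iota_XF|$ and $\mathsf b$ be the norms of $\iota_XF$ and of $F$ on the Euclidean space $X^\perp$. Then $T(X,X)=\mathsf e^2+\mathsf b^2$, $\mathcal L=\mathsf b^2-\mathsf e^2$, and $|T(X,Y)|\leq2\mathsf e\mathsf b|Y|$ for $Y\in X^\perp$. Since $\rd_t=X^0(X+Y)$ with $Y\in X^\perp$ and $|Y|<1$, we have $T(\rd_t,X)\geq X^0(\mathsf b-\mathsf e)^2$. Using $\mathsf b^2\leq2\mathsf e^2+2(\mathsf b-\mathsf e)^2$, we obtain
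\begin{equation}\label{eq:alg}
\mathcal L=T(X,X)-2|\iota_XF|^2,\qquad T(X,X)\leq3|\iota_XF|^2+\frac{2}{X^0}T(\rd_t,X).
\end{equation}

\subsection{Results from the literature}
Theorem numbers refer to the arXiv versions of the papers.

\begin{theorem}[Heat flow and caloric gauge \cite{OT1}]\label{thm:heat}\
\begin{enumerate}
\item The flow \eqref{eq:heat} is locally well-posed in $\dot H^1$, preserves higher regularity, and continues as long as $\nrm{F}_{L^3L^3}$ is finite. The caloric size is gauge and scale invariant, and continuous on the open set where it is finite.
\item If $\Q(a)<\infty$, then $a$ is gauge equivalent to a caloric connection. The latter is unique up to constant conjugation, and lies in $H^N$ if $a$ does, $N\geq2$. A solution of \eqref{eq:ym} with the regularity in Theorem~\ref{thm:free} and with bounded caloric size is gauge equivalent to a regular caloric wave.
\item If $a\in\dot H^1$ has energy at most $\E<2\Egs$, then $\Q(a)\lesssim_\E1$.
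\item If $a$ is caloric, with energy at most $\E$ and size at most $\Q$, then its heat flow obeys
\begin{equation}\label{eq:env}
\nrm{P_kA(s)}_{\dot H^1}\lesssim_{\E,\Q,N}c_k(1+2^{2k}s)^{-N}\ \text{ for all }N,\qquad\nrm{c}_{\ell^2}\lesssim_{\E,\Q}1.
\end{equation}
Every $A\in\W(\E,\Q)$ obeys
\begin{equation}\label{eq:H1}
\sup_{t\in I}\big(\nrm{A_x(t)}_{\dot H^1}+\nrm{\rd_tA_x(t)}_{L^2}+\nrm{A_0(t)}_{\dot H^1}\big)\lesssim_{\E,\Q}1.
\end{equation}
\end{enumerate}
\end{theorem}

See also \cite[Theorems~1.2, 1.4, 1.6, 1.9, 1.11, 7.4 and Proposition~3.1]{OT2}. On compact intervals, a caloric wave is a limit of regular ones, both in $S^1$ and uniformly in the norms in \eqref{eq:H1}; see \cite[Section~7.2 and Theorem~1.11]{OT2}. The energies and caloric sizes converge as well.

\begin{theorem}[Small energy dispersion {\cite[Theorems~1.16 and 1.20]{OT2}}]\label{thm:OT}
There are $\epsilon_1,T_1,M_1>0$, depending on $\E$ and $\Q$, such that $A\in\W(\E,\Q)$ obeys $\nrm{A}_{S^1[I]}\leq M_1$ in each of the following cases:
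\begin{enumerate}
\item $\nrm{F}_{ED[I]}\leq\epsilon_1$;
\item $\nrm{F}_{ED_{\geq m}[I]}\leq\epsilon_1$ and $|I|\leq2^{-m}T_1$ for some $m$.
\end{enumerate}
\end{theorem}

Case (2) is stated in \cite{OT2} for regular waves. It extends by approximation after adjusting the constants. The proofs use only two further properties of $S^1$, both from \cite[Section~4.1]{OT2}. For a partition of $I$ into intervals $I_i$,
\begin{equation}\label{eq:S1}
\nrm{A}_{S^1[I]}^2\lesssim\sum_i\nrm{A}_{S^1[I_i]}^2,\qquad2^{\frac k6}\nrm{P_kA_x}_{L^2(I;L^6)}\lesssim\nrm{A}_{S^1[I]}.
\end{equation}

\begin{theorem}[Harmonic connections \cite{U1,U2,GKS,OT3}]\label{thm:harm}\
\begin{enumerate}
\item A harmonic connection of class $H^1_{loc}$ on a ball becomes smooth after an $H^2_{loc}$ gauge transformation. If $\nrm{f}_{L^2(B_r(x))}$ is sufficiently small, then
\[
r^2|f(x)|+r^3|\D f(x)|\lesssim\nrm{f}_{L^2(B_r(x))}.
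\]
\item A harmonic connection in $\dot H^1(\R^4)$ is gauge equivalent to the stereographic pullback of a smooth connection on the trivial bundle over $\mathbb S^4$. If it is not flat, its energy is at least $2\Egs$.
\end{enumerate}
\end{theorem}

The last assertion is recorded in \cite[Theorem~1.6]{OT4}.

\section{Weak limits of caloric waves}\label{sec:weak}

\begin{lemma}\label{lem:closed}
Let $a^n$ be caloric connections with bounded energy and $\Q(a^n)\leq\Q$, and let $a^n\wto a$ in $\dot H^1$. Then $a$ is caloric and $\Q(a)\leq\Q$. In particular, $a=0$ if $a$ is flat.
\end{lemma}

\begin{proof}
Let $A^n(s)$ be the heat flows and $c^n$ their envelopes in \eqref{eq:env}. We may assume that $c^n_k\to c_k$ for each $k$, with $c\in\ell^2$. The energy identity bounds $\rd_sA^n$ in $L^2L^2$, so $\nrm{A^n(s)-A^n(s')}_{L^2}\lesssim|s-s'|^{1/2}$. By this and \eqref{eq:env}, a subsequence converges weakly in $\dot H^1$ for each $s\geq0$, and locally smoothly for $s>0$.

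The limit $A$ is a regular solution of \eqref{eq:heat} for $s>0$. It obeys \eqref{eq:env} with the envelope $c$, and $\nrm{A(s)-a}_{L^2}\lesssim s^{1/2}$. By dominated convergence in $k$, $A(s)$ tends in $\dot H^1$ to $a$ as $s\to0$ and to $0$ as $s\to\infty$. For $s_0>0$, uniqueness identifies $A(s_0+\cdot)$ with the heat flow of $A(s_0)$. Letting $s_0\to0$ and using continuous dependence, we see that $A$ is the heat flow of $a$. Fatou's lemma gives $\Q(a)\leq\Q$. Finally, the heat flow of a flat connection is constant, so a flat caloric connection vanishes.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $A^n\in\W(\E,\Q)$ be waves on intervals that exhaust an open interval $J$. Then a subsequence \emph{converges weakly} to some $A$ on $J\times\R^4$, in the following sense:
\begin{enumerate}
\item $A_x^n(t)\wto A_x(t)$ in $\dot H^1$ and $F^n(t)\wto F(t)$ in $L^2$, for every $t\in J$;
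\item $A^n_x\to A_x$ in $C_tL^2_{loc}$ and $F^n\to F$ in $C_tH^{-1}_{loc}$, locally in $t$;
\item $A_0^n\to A_0$ weak-$*$ in $L^\infty_t\dot H^1$, locally in $t$.
\end{enumerate}
Here $F$ is the curvature of $A$, and \eqref{eq:ym} and the Bianchi identity hold in distributions. For every $t$, the connection $A_x(t)$ is caloric of size at most $\Q$, the energy is at most $\E$, and the Gauss equation holds.
\end{lemma}

\begin{proof}
By \eqref{eq:ym} and the Bianchi identity, $\rd_tF^n$ is a sum of terms $\rd_xF^n$ and $[A^n,F^n]$. It is therefore bounded in $L^\infty\dot H^{-1}$, by \eqref{eq:H1} and $L^{4/3}\subset\dot H^{-1}$. Now (1)--(3) follow from \eqref{eq:H1} and the theorems of Rellich and Arzel\`a--Ascoli. Each of the products $[A^n_\alpha,A^n_j]$ and $[A^n_\alpha,F^n_{\beta\gamma}]$ pairs a weakly convergent factor with one that converges strongly in the dual space. Hence the equations pass to the limit. The assertions at a fixed time follow from (1), (2) and Lemma~\ref{lem:closed}.
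\end{proof}

\begin{lemma}\label{lem:slice}
Let $A$ be a limit as in Lemma~\ref{lem:compact}, with data $(a,e)$ at a time $t\in J$.
\begin{enumerate}
\item If $\iota_VF=0$, where $V=\rd_t+v^k\rd_k$ and $|v|<1$, then either $(a,e)=0$ or $(a,e)$ are the data of a caloric soliton with velocity $v$.
\item If $\iota_SF=0$ in the cone $\{|x|<t\}$, then $w_j=x^kf_{kj}$ satisfies, for $|x|<t$,
\begin{equation}\label{eq:ss}
w=-te,\qquad\D^jw_j=0,\qquad t^2\D^kf_{kj}=x^k\D_kw_j+2w_j.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Contracting the Bianchi identity with $V$, respectively $S$, gives $V^\alpha\D_\alpha F=0$ in case (1) and $S^\alpha\D_\alpha F+2F=0$ in case (2). We use this to eliminate $\D_0e_j$ from the equation $\D_0e_j=\D^kf_{kj}$. Since $e_j=-v^kf_{kj}$ in case (1) and $te_j=-w_j$ in case (2), we obtain \eqref{eq:profile} and \eqref{eq:ss}. These equations contain neither $A_0$ nor time derivatives, so by Lemma~\ref{lem:compact}(1)--(2) they hold at every time.
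\end{proof}

\section{Null, self-similar and stationary fields}\label{sec:rigid}

\subsection{Null fields}

\begin{lemma}\label{lem:null}
Let $(a,e)\in\dot H^1\times L^2$ obey the Gauss equation. Suppose that $T(\rd_t,\rd_t+\omega^k\rd_k)=0$ almost everywhere, for some $\omega\in\mathbb S^3$. Then $e=f=0$.
\end{lemma}

\begin{proof}
Take $\omega=(1,0,0,0)$ and let $b,c\in\{2,3,4\}$. Since
\[
T(\rd_t,\rd_t+\rd_1)=|e_1|^2+\sum_b|e_b+f_{1b}|^2+\sum_{b<c}|f_{bc}|^2,
\]
it suffices to show that $u_b=f_{1b}=-e_b$ vanishes. The Gauss and Bianchi equations give $\D^bu_b=0$ and $\D_bu_c-\D_cu_b=\D_1f_{bc}=0$.

These equations hold on almost every hyperplane $\{x^1=\mathrm{const}\}$, where in addition $u\in L^2(\R^3)$ and $a\in L^6\cap\dot H^1(\R^3)$. On such a hyperplane the divergence and curl of $u$ lie in $L^{3/2}$, so $u\in L^3$. They then lie in $L^2$, so $u\in H^1$. As $f_{bc}=0$, integration by parts gives
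\[
\sum_{b,c}\nrm{\D_bu_c}_{L^2}^2=\nrm{\D^bu_b}_{L^2}^2+\sum_{b<c}\nrm{\D_bu_c-\D_cu_b}_{L^2}^2=0.
\]
Thus $|u|$ is constant on the hyperplane, and hence zero.
\end{proof}

\subsection{Self-similar fields}
Finite energy self-similar solutions were excluded in \cite{OT4}. We need a version that uses only one time slice. The proof rests on the Agmon--Nirenberg convexity argument, as used for gauge fields in \cite[Section~4.3]{DK}.

\begin{lemma}\label{lem:ss}
Let $a\in H^1(B_t(0))$, and suppose that $w_j=x^kf_{kj}$ satisfies the last two equations in \eqref{eq:ss}. Then $f=0$ in $B_t(0)$.
\end{lemma}

\begin{proof}
By scaling, $t=1$.

\pfstep{Step 1: Reduction to a harmonic connection}
Let $\varrho^2=1-|x|^2$. The Klein metric of hyperbolic space has inverse $\varrho^2(\delta^{k\ell}-x^kx^\ell)$ and volume form $\varrho^{-5}dx$. Its Yang--Mills operator is
\[
\D^k\big(\varrho^{-1}(f_{kj}-x_kw_j+x_jw_k)\big)=\varrho^{-1}\big(\D^kf_{kj}-x^k\D_kw_j-2w_j+x_j\D^kw_k\big),
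\]
which vanishes by hypothesis. The substitution $x=2y/(1+|y|^2)$ turns the Klein metric into a conformally Euclidean one. By conformal invariance, the pullback of $a$ is harmonic on $\{|y|<1\}$. We make it smooth by Theorem~\ref{thm:harm}.

Pass to the cylinder $(-\infty,0)\times\mathbb S^3$ by $\tau=\log|y|$, and use the radial gauge. The connection becomes a path $q(\tau)$ of connections on $\mathbb S^3$. Put $E=\rd_\tau q$, $B=*F[q]$ and $\mathcal D=*d_q$. The operator $\mathcal D$ is symmetric on $\g$-valued $1$-forms, and the Yang--Mills and Bianchi equations read
\[
\rd_\tau E=\mathcal DB,\qquad\rd_\tau B=\mathcal DE.
\]
Writing $\nrm{\cdot}$ for the $L^2(\mathbb S^3)$ norm, we find that $\nrm E^2-\nrm B^2$ is constant. It tends to $0$ as $\tau\to-\infty$, so $\nrm E=\nrm B$.

\pfstep{Step 2: Boundary behavior}
We have $|x|=1/\cosh\tau$, so $d|x|/d\tau\simeq|\tau|$ for $-1<\tau<0$. Therefore
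\begin{equation}\label{eq:bdry}
\int_{-1}^0\big(\nrm E^2+\nrm B^2\big)\frac{d\tau}{|\tau|}=2\int_{-1}^0\nrm E^2\frac{d\tau}{|\tau|}\lesssim\int_{|x|<1}|f|^2\,dx<\infty.
\end{equation}
For small $|\tau|$, the energy between the spheres $2\tau$ and $\tau/2$ is thus $O(|\tau|)$. Theorem~\ref{thm:harm}(1) yields $\nrm{E(\tau)}_{L^\infty}\lesssim|\tau|^{-3/2}$.

\pfstep{Step 3: Logarithmic convexity}
Let $W=E\pm B$ and $h=\nrm W^2$. Then $\rd_\tau W=\pm\mathcal DW$, and $\rd_\tau\mathcal D=*[E\wedge\cdot\,]$. Hence
\[
h'=\pm2\brk{\mathcal DW,W},\qquad h''\geq4\nrm{\mathcal DW}^2-C\nrm E_{L^\infty}h.
\]
By Cauchy--Schwarz, $(\log h)''\geq-C\nrm{E}_{L^\infty}$ wherever $h>0$. Suppose that $h(\tau_0)>0$. Since $\int_{\tau_0}^0|\tau|\nrm{E}_{L^\infty}\,d\tau<\infty$ by Step~2, integrating twice shows that $\log h$ is bounded below on $[\tau_0,0)$. This contradicts \eqref{eq:bdry}. Therefore $E\pm B=0$.
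\end{proof}

\subsection{Caloric solitons}
We first record an inequality. Let $a\in H^N$ for all $N$, let $c\in L^4$ be flat in the sense of distributions, and put $b=a-c$. Then $f_{jk}=\D_jb_k-\D_kb_j-[b_j,b_k]$. Pairing with $|f|f$ and integrating by parts gives
\begin{equation}\label{eq:cubic}
\nrm f_{L^3}^3\lesssim\int|b||f||\D f|+|b|^2|f|^2\,dx\lesssim\big(\nrm b_{L^4}+\nrm b_{L^4}^2\big)\nrm{\D f}_{L^2}^2.
\end{equation}

\begin{lemma}\label{lem:soliton}
Consider a caloric soliton with profile $a$ and velocity $v$, and let $\gamma=(1-|v|^2)^{-1/2}$.
\begin{enumerate}
\item The profile lies in $H^N$ for all $N$, $v\neq0$, and the energy is at least $2\gamma\Egs>2\Egs$.
\item $\nrm{a-c}_{L^4}\gtrsim\gamma^{-1/4}$ for every flat connection $c\in L^4$.
\item $\nrm f_{\Mo^1}\gtrsim1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rotate so that $v$ is parallel to the $x^1$-axis, and put $y=(\gamma x^1,x^2,x^3,x^4)$. Let $q$ be the connection $a$ written in the coordinates $y$, and let $g$ be its curvature. Thus $f_{1j}=\gamma g_{1j}$, and $f_{ij}=g_{ij}$ for $i,j\geq2$. Equation \eqref{eq:profile} says that $q\in\dot H^1$ is harmonic. It is not flat, because $a$ is caloric and nonzero.

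\pfstep{Proof of (1)}
In Theorem~\ref{thm:harm}(2), choose a trivialization in which the connection form vanishes at the pole. The pullback then decays like $|y|^{-3}$ together with all its derivatives. So $a$ is gauge equivalent to a connection that lies in every $H^N$, and by Theorem~\ref{thm:heat}(2) $a$ itself lies in every $H^N$. If $v=0$, the heat flow of $a$ would be constant, which is impossible for a nonzero caloric connection.

The stress tensor $2\brk{g_{ik},g_{j}{}^{k}}-\delta_{ij}|g|^2$ is integrable and divergence free, so its integral vanishes. Taking $i=j=1$, we see that the components $g_{1j}$ carry half of $\nrm g_{L^2}^2$. The energy of the soliton is therefore
\[
\tfrac12\big(\gamma(1+|v|^2)+\gamma^{-1}\big)\nrm g_{L^2}^2=\gamma\nrm g_{L^2}^2\geq2\gamma\Egs.
\]

\pfstep{Proof of (2)}
The Weitzenb\"ock formula for $q$ gives $\nrm{\D g}_{L^2}^2\lesssim\nrm g_{L^3}^3$. By \eqref{eq:cubic}, the distance in $L^4(dy)$ from $q$ to any flat connection is $\gtrsim1$. Since $dy=\gamma\,dx$, and the components of a $1$-form are no larger in the coordinates $y$ than in $x$, (2) follows.

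\pfstep{Proof of (3)}
By translation and scaling, we may assume that $\sup|g|=|g(0)|=1$. Then $|\D g|\lesssim1$ by Theorem~\ref{thm:harm}(1), and some component satisfies $|g_{ij}(0)|\geq\frac13$. Let $\ell_0>0$ be a small constant depending only on $\G$. If $i=1$, then
\[
\int_{|x|<\ell_0}|f_{1j}|\,dx\geq\int_{|y|<\ell_0}|g_{1j}|\,dy\gtrsim\ell_0^4,
\]
and we are done. Otherwise we may assume $(i,j)=(2,3)$. For $\ell_0/2\leq\ell\leq\ell_0$ and $|h|\leq\ell_0$, consider the square loop
\[
\{x^1=0,\ \max(|x^2|,|x^3|)=\ell,\ x^4=h\}.
\]
In the radial gauge at the origin we have $q=O(|y|)$ and $g=g(0)+O(|y|)$. The holonomy of the loop is thus $\exp(\pm4\ell^2g_{23}(0)+O(\ell_0^3))$, and its distance from the identity is $\gtrsim\ell_0^2$.

By the non-abelian Stokes inequality, this distance is at most $\int_\Sigma|f|$ for any piecewise smooth disc $\Sigma$ that spans the loop. Take for $\Sigma$ the four sides and the lid of the box $0\leq x^1\leq\lambda$ over the square. Averaging in $\ell$, $h$ and $\lambda\in[0,\ell_0]$ gives $\ell_0^2\lesssim\ell_0^{-2}\int_{|x|\leq2\ell_0}|f|\,dx$.
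\end{proof}

\section{Analysis in a light cone}\label{sec:cone}

\subsection{The monotonicity formula}
For $0<\ve<\frac1{10}$, let $\Omega=\{0\leq t\leq1,\ |x|\leq t+\ve\}$. On $\Omega$ define
\[
\rho=\big((t+2\ve)^2-|x|^2\big)^{\frac12},\qquad X=\rho^{-1}\big((t+2\ve)\rd_t+x^k\rd_k\big).
\]
Let $H_\sigma=\Omega\cap\{\rho=\sigma\}$, with its induced Riemannian measure, so that $dt\,dx=d\sigma\,dH_\sigma$. We have $\rd_\alpha X_\beta=\rho^{-1}(\mathbf m_{\alpha\beta}+X_\alpha X_\beta)$. By \eqref{eq:alg} this gives the identity used in \cite{OT4},
\begin{equation}\label{eq:mono}
\rd^\alpha(T_{\alpha\beta}X^\beta)=\frac2\rho|\iota_XF|^2.
\end{equation}

\begin{lemma}\label{lem:mono}
Let $A$ be a regular solution on $[0,1]$ with energy at most $\E$. Assume that
\begin{equation}\label{eq:empty}
\int_{\ve\leq|x|\leq3}T_{00}(0,x)\,dx\leq\ve^{\frac12}\E.
\end{equation}
Then for $0\leq t\leq1$, $\sigma\geq2\ve^{1/2}$ and $\Gamma>0$,
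\begin{gather}
\int_{t+\ve\leq|x|\leq3-t}T_{00}(t,x)\,dx\leq\ve^{\frac12}\E,\label{eq:ext}\\
\int_{\Omega\cap\{t=1\}}T(\rd_t,X)\,dx+\iint_\Omega\rho^{-1}|\iota_XF|^2\,dt\,dx\lesssim\E,\label{eq:mor}\\
\int_{\{t=1,\,\rho\geq\sigma\}}T(\rd_t,X)\,dx\leq\int_{H_\sigma\cap\{X^0\leq\Gamma\}}T(X,X)+3\int_{H_\sigma}|\iota_XF|^2+\frac{2\E}\Gamma.\label{eq:back}
\end{gather}
\end{lemma}

\begin{proof}
Let $L=\rd_t+\rd_{|x|}$. The energy identity in $\{t+\ve\leq|x|\leq3-t\}$ gives \eqref{eq:ext}. It also bounds the flux $\int T(L,\rd_t)$ through the lateral boundary of $\Omega$ by $\ve^{1/2}\E$.

The vector $2X^0\rd_t-X$ is future time-like, so $T(Y,X)\leq2X^0T(Y,\rd_t)$ for every future causal $Y$. We have $X^0\lesssim\ve^{-1/2}$ on the lateral boundary of $\Omega$ and $X^0\lesssim1$ on its base. Hence, when \eqref{eq:mono} is integrated over $\Omega$, both of these boundary terms are $O(\E)$. This proves \eqref{eq:mor}.

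On the base and on the lateral boundary, $\rho^2\leq3\ve$. So $\Omega\cap\{\rho\geq\sigma\}$ is bounded only by $H_\sigma$, whose future unit normal is $X$, and by $\{t=1\}$. Integrating \eqref{eq:mono} and $\rd^\alpha T_{\alpha0}=0$ over this region gives
\[
\int_{\{t=1,\,\rho\geq\sigma\}}T(\rd_t,X)\,dx\leq\int_{H_\sigma}T(X,X),\qquad\int_{H_\sigma}T(\rd_t,X)\leq\E.
\]
Applying \eqref{eq:alg} on $H_\sigma\cap\{X^0>\Gamma\}$ yields \eqref{eq:back}.
\end{proof}

\subsection{Time-like energy produces a soliton}

\begin{proposition}\label{prop:timelike}
Let $A^n\in\W(\E,\Q)$ be regular waves on $[0,1]$ such that
\begin{equation}\label{eq:point}
\int_{R^{-1}\leq|x|\leq R}T^n_{00}(0,x)\,dx\to0\qquad\text{for every }R>1.
\end{equation}
Suppose that $\liminf_n\int_{|x|<\beta}T^n_{00}(1,x)\,dx>0$ for some $\beta<1$. Then the conclusion of Theorem~\ref{thm:bubble} holds, except that $r_n$ need not be dyadic.
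\end{proposition}

\begin{proof}
Choose $\ve=\ve_n\to0$ so slowly that \eqref{eq:empty} holds for $A^n$ when $n$ is large.

\pfstep{Step 1: Selection of a scale}
Put $\sigma_0=(1-\beta^2)^{1/2}$. On $\{t=1,\,|x|<\beta\}$ we have $\rho\geq\sigma_0$ and $T(\rd_t,X)\geq\frac12(1-\beta)T_{00}$. So there is $\eta>0$ such that the left side of \eqref{eq:back} is at least $2\eta$ for all large $n$ and all $\sigma\in[2\ve_n^{1/2},\sigma_0]$. Fix $\Gamma=2\E/\eta$.

For a suitable $N_n\to\infty$, the interval $[2\ve_n^{1/2},\sigma_0]$ contains $N_n$ disjoint intervals of the form $[\sigma/N_n,N_n\sigma]$. By \eqref{eq:mor}, one of them, say with $\sigma=\sigma_n$, satisfies
\[
\iint_{\Omega\cap\{\sigma_n/N_n\leq\rho\leq N_n\sigma_n\}}\rho^{-1}|\iota_XF^n|^2\,dt\,dx\lesssim\E/N_n.
\]
Note that $\sigma_n\to0$ and $\ve_n/\sigma_n\to0$. Move the point $(-2\ve_n,0)$ to the origin and rescale $\sigma_n$ to $1$, keeping the name $A^n$. The new time intervals exhaust $(0,\infty)$, and now $\rho^2=t^2-|x|^2$ and $X=S/\rho$. With $C=\{|x|<t\}$ and the compact set $K=\{1\leq\rho\leq2,\ X^0\leq\Gamma\}\subset C$, we have
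\begin{equation}\label{eq:cone}
\iota_SF^n\to0\ \text{ in }L^2_{loc}(C),\qquad\liminf_n\iint_KT^n(X,X)\,dt\,dx>0.
\end{equation}
The second relation comes from integrating \eqref{eq:back} over $\sigma_n\leq\sigma\leq2\sigma_n$ against $d\sigma/\sigma$.

\pfstep{Step 2: The weak limit vanishes}
Let $A$ be a weak limit of $A^n$. By \eqref{eq:ext}, $F=0$ for $|x|>t$. By \eqref{eq:cone}, $\iota_SF=0$ in $C$, so Lemmas~\ref{lem:slice} and \ref{lem:ss} give $F=0$ in $C$ as well. Each $A_x(t)$ is then flat and caloric, hence zero. We conclude that
\begin{equation}\label{eq:zero}
A_x^n\to0\ \text{ in }C_tL^2_{loc},\qquad F^n\to0\ \text{ in }C_tH^{-1}_{loc}.
\end{equation}

\pfstep{Step 3: The $L^4$-norm does not vanish}
Let $\chi\in C_c^\infty(C)$ be nonnegative and equal to $1$ on $K$. By \eqref{eq:alg} and \eqref{eq:cone}, $\liminf\iint\chi\mathcal L^n>0$. On the other hand, the formula $F_{\alpha\beta}=\D_\alpha A_\beta-\D_\beta A_\alpha-[A_\alpha,A_\beta]$ and \eqref{eq:ym} show that every regular solution obeys
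\[
\iint\chi\mathcal L=-\iint\rd_\alpha\chi\,\brk{F^{\alpha\beta},A_\beta}-\frac12\iint\chi\brk{F^{\alpha\beta},[A_\alpha,A_\beta]}.
\]
For $A=A^n$, the first term on the right tends to zero by \eqref{eq:zero} and \eqref{eq:H1}. In the second term each commutator has a spatial entry, so this term is $\lesssim_{\E,\Q}\int\nrm{\chi A^n_x(t)}_{L^4}\,dt$. The last integrand is uniformly bounded and is supported in a fixed compact interval. Hence there is $c>0$ such that, for large $n$, the set
\[
Z_n=\{t:\nrm{\chi A_x^n(t)}_{L^4}\geq c\}
\]
has measure at least $c$.

\pfstep{Step 4: Extraction of the soliton}
Let $K'\subset C$ be a compact neighborhood of the support of $\chi$, and put $h_n(t)=\int\mathbf 1_{K'}\sum_\beta|S^\alpha F^n_{\alpha\beta}|^2\,dx$. Then $\nrm{h_n}_{L^1}\to0$ by \eqref{eq:cone}. By the Hardy--Littlewood maximal inequality there are times $t_n\in Z_n$ with
\begin{equation}\label{eq:max}
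\sup_{r>0}\frac1r\int_{|t-t_n|<r}h_n(t)\,dt\to0.
\end{equation}
The functions $u_n=(\chi A_x^n)(t_n)$ are bounded in $H^1$ and bounded below in $L^4$. By \eqref{eq:sob} there are $k_n$ and $x_n$ with $2^{-k_n}|P_{k_n}u_n(x_n)|\geq c'>0$. The left side is $\lesssim2^{k_n}\nrm{u_n}_{L^2}$, and $\nrm{u_n}_{L^2}\to0$ by \eqref{eq:zero}. Therefore $r_n=2^{-k_n}\to0$.

Put $z_n=(t_n,x_n)$. The waves $\tilde A^n=r_nA^n(z_n+r_n\,\cdot)$ live on intervals that exhaust $\R$. Let $\tilde A$ be a weak limit, and assume that $\chi(z_n)\to\chi_\infty$. Then $r_nu_n(x_n+r_n\,\cdot)\wto\chi_\infty\tilde A_x(0)$, and this limit is nonzero by the choice of $k_n$ and $x_n$. So $\tilde A_x(0)\neq0$ and $\chi_\infty\neq0$. In particular we may assume that $z_n\to(t_\infty,x_\infty)\in C$.

Let $v=x_\infty/t_\infty$, so that $S(z_n+r_n\,\cdot)\to t_\infty V$ locally uniformly. For fixed $R$ and large $n$, scaling and \eqref{eq:max} give
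\[
\iint_{|z|<R}\sum_\beta|S^\alpha(z_n+r_nz)\tilde F^n_{\alpha\beta}(z)|^2\,dz\leq\frac1{r_n}\int_{|t-t_n|<Rr_n}h_n(t)\,dt\to0.
\]
Hence $\iota_V\tilde F=0$, and Lemma~\ref{lem:slice}(1) completes the proof.
\end{proof}

\section{Counting concentration points}\label{sec:count}

Fix $\E$ and $\Q$, and let $\epsilon_1,T_1,M_1$ be as in Theorem~\ref{thm:OT}. A \emph{concentration point} of $A\in\W(\E,\Q)$ is a pair $(z,r)$, with $z=(t,x)\in I\times\R^4$ and $r=2^{-k}$, such that
\[
r^2|P_kF(z)|>\epsilon_1.
\]
A set of concentration points is \emph{separated} if any two of its elements satisfy $r\neq r'$ or $|z-z'|\geq r$.

\begin{lemma}\label{lem:few}
If every separated set has at most $N$ elements, then $\nrm A_{S^1[I]}^2\lesssim_{\E,\Q}1+N$.
\end{lemma}

\begin{proof}
Let $\{(z_j,r_j)\}$ be a maximal separated set. Every concentration point $(z,r)$ then satisfies $r=r_j$ and $|t-t_j|<r_j$ for some $j$. Cut $I$ at the times
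\[
t_j+\tfrac12iT_1r_j,\qquad i\in\mathbb Z,\quad|i|\leq\lceil2/T_1\rceil.
\]
This produces $O_{\E,\Q}(1+N)$ closed intervals. Let $J$ be one of them. If no concentration point has its time in $J$, then Theorem~\ref{thm:OT}(1) applies on $J$. Otherwise let $2^{-k}$ be the smallest scale of such a point. Then $J$ meets $(t_j-r_j,t_j+r_j)$ for some $j$ with $r_j=2^{-k}$, so $|J|\leq2^{-k-1}T_1$. Thus Theorem~\ref{thm:OT}(2) applies with $m=k+1$. We conclude by \eqref{eq:S1}.
\end{proof}

The next lemma locates the tip of the cone.

\begin{lemma}\label{lem:many}
For each integer $n\geq2$ there is $N$ with the following property. Any separated set of $N$ elements contains points $(z^*,r^*)$ and $(z,r)$ such that, with $d=|z-z^*|+r$,
\[
\int_{d/n\leq|x-x^*|\leq nd}T_{00}(t^*,x)\,dx\leq\frac\E n.
\]
\end{lemma}

\begin{proof}
For a finite separated set $P$, let $D(P)$ be the maximum of $|z-z'|+r'$ over all $(z,r),(z',r')\in P$. Let $\theta=1/(7n^2)$. By separation, only $O_n(1)$ elements of $P$ have $r\geq\theta D(P)$. The centers of the others are covered by $O_n(1)$ balls of radius $\theta D(P)$. So there is $P'\subset P$ with
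\[
D(P')\leq3\theta D(P),\qquad\#P'\geq C_n^{-1}\#P-1.
\]
If $N$ is large, iteration gives nonempty sets $P_1\supset\dots\supset P_n$ with $D(P_{j+1})\leq3\theta D(P_j)$.

Pick $(z^*,r^*)\in P_n$, and let $d_j$ be the maximum of $|z-z^*|+r$ over $P_j$. The triangle inequality gives $\frac12D(P_j)\leq d_j\leq D(P_j)$, so $d_{j+1}<n^{-2}d_j$. The $n$ annuli $\{d_j/n\leq|x-x^*|\leq nd_j\}$ are therefore disjoint, and one of them has energy at most $\E/n$ at time $t^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bubble}]
It suffices to find scales $r_n$ that are not necessarily dyadic. Indeed, multiplying them by a convergent sequence in $[1,2]$ only rescales the limit.

\pfstep{Step 1: Normalization}
By Lemma~\ref{lem:few}, after passing to a subsequence we may apply Lemma~\ref{lem:many} to $A^n$ with the parameter $n$. From here on only a compact time interval is involved for each $n$. On it we replace $A^n$ by a regular wave in $\W(\E+1,\Q+1)$ at distance at most $1/n$ in the norms of \eqref{eq:H1}. These norms are scale invariant, so no weak limit of rescaled waves is changed. In particular, the bounds $\E$ and $\Q$ still hold for such limits.

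Translate $z^*$ to the origin, rescale $d$ to $1$, and reverse time if necessary. Then \eqref{eq:point} holds, and the second concentration point becomes $(z_n,r_n)$ with $t_n\geq0$ and $|z_n|+r_n=1$. We may assume that $(t_n,x_n,r_n)\to(t_\infty,x_\infty,r_\infty)$, that $T^n_{00}(t_n)\,dx$ converges vaguely to a measure $\mu$, and that
\[
(r_nA^n_j,\,r_n^2F^n_{0j})(t_n,x_n+r_n\,\cdot)\wto(a_j,e_j)\qquad\text{in }\dot H^1\times L^2.
\]
The limit obeys the Gauss equation. By the definition of a concentration point, $|P_0(f,e)(0)|\geq\epsilon_1$, so $(f,e)\neq0$. By \eqref{eq:point} and finite speed of propagation, $\mu$ is supported in $\{|x|\leq t_\infty\}$.

\pfstep{Step 2: Time-like concentration}
Suppose that $\mu(\{|x|<t_\infty\})>0$. Then $t_\infty>0$, and after rescaling $t_n$ to $1$ we may apply Proposition~\ref{prop:timelike}. This gives the conclusion of the theorem.

\pfstep{Step 3: Null concentration is impossible}
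In the remaining case, $\mu$ is supported on $\{|x|=t_\infty\}$, a closed set of Lebesgue measure zero. Then $F^n(t_n)\wto0$ in $L^2$. Since $(f,e)\neq0$, this forces $r_\infty=0$. Consequently $\mu(\{x_\infty\})>0$ and $|(t_\infty,x_\infty)|=1$, so $|x_\infty|=t_\infty>0$. Rescale $t_n$ to $1$, so that $x_n\to\omega\in\mathbb S^3$.

Fix $\ve$. For large $n$ the hypothesis \eqref{eq:empty} holds, and hence so does \eqref{eq:mor}. The vector field $X$ is continuous near $(1,\omega)$. At that point it equals $\rho^{-1}((1+2\ve)\rd_t+\omega^k\rd_k)$, with $\rho^2\leq5\ve$. We restrict the first integral in \eqref{eq:mor} to $B_{Rr_n}(x_n)$, and let $n\to\infty$ and then $R\to\infty$. Nonnegative quadratic forms are weakly lower semicontinuous, so the energy-momentum tensor of $(a,e)$ satisfies
\[
\int_{\R^4}T(\rd_t,\rd_t+\omega^k\rd_k)\,dx\lesssim\ve^{\frac12}(\E+1).
\]
As $\ve$ is arbitrary, Lemma~\ref{lem:null} gives $(f,e)=0$, a contradiction.
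\end{proof}

\section{Proof of the main results}\label{sec:pfs}

\subsection{Bounds up to the threshold: Proof of Theorem~\ref{thm:sub}}
If (2) fails, there are waves in $\W(2\Egs+\frac1n,\Q)$ whose $S^1$-norms tend to infinity. By Theorem~\ref{thm:bubble} and weak lower semicontinuity, there is a caloric soliton of energy at most $2\Egs$. This contradicts Lemma~\ref{lem:soliton}(1). Part (1) follows from (2) and Theorem~\ref{thm:heat}(3). \qed

\subsection{The sharp threshold: Proof of Theorem~\ref{thm:sharp}}
If (1) or (2) fails, apply Theorem~\ref{thm:bubble} to a sequence of counterexamples. In case (2) we have $2^{m_n}r_n\leq Tr_n/|I_n|\to0$. So in both cases, for each fixed $k$ and all large $n$, the rescaled curvatures obey $2^{-2k}\nrm{P_kF^n(0)}_{L^\infty}\leq\epsilon$. Here we use that $r_n$ is dyadic. This bound passes to weak $L^2$ limits. We obtain a caloric soliton in $\W(\E,\Q)$ with energy dispersion at most $\epsilon<\esol$, which is absurd.

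Now let $\esol<\infty$. By \eqref{eq:S1}, every caloric soliton satisfies $\nrm A_{S^1[I]}\geq c(a)|I|^{1/2}$ with $c(a)>0$. Thus Theorem~\ref{thm:bubble} applies to a minimizing sequence, with $I_n=\R$. As above, it produces a caloric soliton in $\W(\E,\Q)$ of energy dispersion at most $\esol$. This soliton attains the infimum, which is therefore positive, and it violates (1) for $\epsilon=\esol$. \qed

\subsection{Moving frames: Proof of Theorem~\ref{thm:lorentz}}
The hypotheses are invariant under translation and scaling. If the theorem fails, Theorem~\ref{thm:bubble} therefore gives waves $A^n$ which satisfy them and converge weakly to $A$, with $F\neq0$ and $\iota_VF=0$. By Lemma~\ref{lem:soliton}(1), $\gamma\leq\E/(2\Egs)$. Let $\Lambda$ be the boost that takes $\rd_t$ to $U=\gamma V$. By hypothesis there are caloric waves
\[
B^n=O_n(\Lambda^*A^n)O_n^{-1}-\rd O_n\,O_n^{-1}
\]
of size at most $\Q$. Their energies are at most $2\gamma\E$, because $T(U,U)\leq2\gamma T(U,\rd_t)$ and the energy flux through a space-like hyperplane is at most $\E$. Let $B$ be a weak limit of $B^n$.

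By \eqref{eq:H1}, $\rd O_n$ is bounded in $L^4_{loc}(\R^{1+4})$, so we may assume that $O_n\to O$ almost everywhere. Then $F[B]=O(\Lambda^*F)O^{-1}$. It follows that $F[B]\neq0$ and $\iota_{\rd_t}F[B]=0$. Lemma~\ref{lem:slice}(1) yields a caloric soliton with velocity zero, contradicting Lemma~\ref{lem:soliton}(1). \qed

\subsection{Arbitrary gauges: Proof of Theorem~\ref{thm:free}}
We first bound the caloric size of $a=A_x(t)$ for a fixed $t$. Along the heat flow, the Weitzenb\"ock formula gives
\begin{equation}\label{eq:weitz}
(\rd_s-\Delta)|F|\leq C_0|F|^2,\qquad\frac d{ds}\nrm F_{L^2}^2+2\nrm{\D F}_{L^2}^2\leq C_0\nrm F_{L^3}^3,
\end{equation}
with $C_0\geq1$. We claim that, as long as the flow exists,
\begin{equation}\label{eq:coercive}
C_0\nrm{F(s)}_{L^3}^3\leq\nrm{\D F(s)}_{L^2}^2.
\end{equation}

\pfstep{Step 1: Proof of \eqref{eq:coercive} under (a)}
We use a supersolution of the kind introduced in \cite{RS}. Let $w(s)=(e^{s\Delta}|f|^p)^{1/p}$. Then $e^{s\Delta}|f|\leq w(s)\lesssim\epsilon_0/s$ and $\nrm{w(s)}_{\Mo^p}\leq\epsilon_0$. Since $1<p<2$,
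\[
\int_0^se^{(s-s')\Delta}w(s')^2\,ds'\leq w(s)^p\int_0^s\nrm{w(s')}_{L^\infty}^{2-p}\,ds'\lesssim_p\epsilon_0^{2-p}s^{p-1}w(s)^p\lesssim\epsilon_0w(s).
\]
For small $\epsilon_0$, the function $2w$ is thus a supersolution of the Duhamel form of the first inequality in \eqref{eq:weitz}. Both $|F|$ and $w$ are bounded on compact intervals of existence, so Gronwall's inequality for $\nrm{(|F|-2w)_+}_{L^\infty}$ gives $|F|\leq2w$. Hence
\[
\sup_k2^{-2k}\nrm{P_k|F(s)|}_{L^\infty}\lesssim\nrm{F(s)}_{\Mo^p}\leq2\epsilon_0.
\]
Applying \eqref{eq:sob} to $|F|$ gives \eqref{eq:coercive}.

\pfstep{Step 2: Proof of \eqref{eq:coercive} under (b)}
The claim is gauge invariant, so we may use the de Turck gauge. There the flow reads
\[
(\rd_s-\Delta)A_j=2[A^k,\rd_kA_j]-[A^k,\rd_jA_k]+[A^k,[A_k,A_j]].
\]
Put $\nu=\nrm A_{L^4}+\nrm A_{L^4}^2$. Integration by parts and the Gagliardo--Nirenberg inequalities give
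\begin{align*}
\frac d{ds}\nrm A_{L^4}^4+4\nrm{|A|\nabla A}_{L^2}^2&\lesssim\nu\nrm{|A|\nabla A}_{L^2}^2,\\
\frac d{ds}\nrm A_{H^3}^2+2\nrm{\nabla A}_{H^3}^2&\lesssim\nu\nrm{\nabla A}_{H^3}^2.
\end{align*}
For the first line one uses $\nrm A_{L^6}^3\lesssim\nrm A_{L^4}\nrm{|A|\nabla A}_{L^2}$. Since $\nrm a_{L^4}\leq\epsilon_0$, both norms are non-increasing. The flow is therefore global, and $\nrm{A(s)}_{L^4}\leq\epsilon_0$. Now \eqref{eq:cubic} with $c=0$ gives \eqref{eq:coercive}.

\pfstep{Step 3: Conclusion}
By \eqref{eq:weitz} and \eqref{eq:coercive}, $\int\nrm F_{L^3}^3\,ds\leq\E$. By Theorem~\ref{thm:heat}, $\Q(A_x(t))\leq\E$ for all $t$, and $A$ is gauge equivalent to a wave $\tilde A\in\W(\E,\E)$.

Suppose that for some $\E$ the $S^1$-norms of these waves are unbounded. Conditions (a) and (b) are invariant under translation and scaling. By Theorem~\ref{thm:bubble}, there are solutions $A^n$, all obeying (a) or all obeying (b), such that $\tilde A^n_x(0)$ converges weakly to the profile $a$ of a caloric soliton of energy at most $\E$.

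In case (a), gauge invariance and lower semicontinuity give $\nrm f_{\Mo^1}\lesssim\nrm f_{\Mo^p}\leq\epsilon_0$. For small $\epsilon_0$ this contradicts Lemma~\ref{lem:soliton}(3).

In case (b), write $\tilde A_x^n(0)=O_nA_x^n(0)O_n^{-1}+c^n$ with $c^n=-\rd_xO_n\,O_n^{-1}$. The sequence $c^n$ is bounded in $L^4$. We may thus assume that $O_n\to O$ almost everywhere and weakly in $W^{1,4}_{loc}$. Then $c^n\wto c=-\rd_xO\,O^{-1}$, which is flat, and $\nrm{a-c}_{L^4}\leq\epsilon_0\E^{-1/4}$. But Lemma~\ref{lem:soliton} gives
\[
\nrm{a-c}_{L^4}\gtrsim\gamma^{-\frac14}\geq(2\Egs/\E)^{\frac14}.
\]
For small $\epsilon_0$ this is again a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{Bo} J.~Bourgain, \emph{Global wellposedness of defocusing critical nonlinear Schr\"odinger equation in the radial case}, J. Amer. Math. Soc. \textbf{12} (1999).

\bibitem{DK} S.~K. Donaldson and P.~B. Kronheimer, \emph{The geometry of four-manifolds}, Oxford University Press, 1990.

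\bibitem{GMO} P.~G\'erard, Y.~Meyer and F.~Oru, \emph{In\'egalit\'es de Sobolev pr\'ecis\'ees}, S\'eminaire \'EDP, \'Ecole Polytechnique, 1996--1997.

\bibitem{GKS} M.~Gursky, C.~L. Kelleher and J.~Streets, \emph{A conformally invariant gap theorem in Yang--Mills theory}, Comm. Math. Phys. \textbf{361} (2018), arXiv:1708.01157.

\bibitem{Je} J.~Jendrej, \emph{Construction of two-bubble solutions for energy-critical wave equations}, Amer. J. Math. \textbf{141} (2019).

\bibitem{KL} J.~Krieger and J.~L\"uhrmann, \emph{Concentration compactness for the critical Maxwell--Klein--Gordon equation}, Ann. PDE \textbf{1} (2015), arXiv:1503.09101.

\bibitem{KS} J.~Krieger and W.~Schlag, \emph{Concentration compactness for critical wave maps}, EMS Monographs in Mathematics, 2012.

\bibitem{KT} J.~Krieger and D.~Tataru, \emph{Global well-posedness for the Yang--Mills equation in $4+1$ dimensions. Small energy}, Ann. of Math. \textbf{185} (2017), arXiv:1509.00751.

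\bibitem{Na} K.~Nakanishi, \emph{Scattering theory for the nonlinear Klein--Gordon equation with Sobolev critical power}, Int. Math. Res. Not. (1999).

\bibitem{OT1} S.-J. Oh and D.~Tataru, \emph{The Yang--Mills heat flow and the caloric gauge}, Ast\'erisque \textbf{436} (2022), arXiv:1709.08599.

\bibitem{OT2} S.-J. Oh and D.~Tataru, \emph{The hyperbolic Yang--Mills equation in the caloric gauge. Local well-posedness and control of energy dispersed solutions}, Pure Appl. Anal. \textbf{2} (2020), arXiv:1709.09332.

\bibitem{OT3} S.-J. Oh and D.~Tataru, \emph{The hyperbolic Yang--Mills equation for connections in an arbitrary topological class}, Comm. Math. Phys. \textbf{365} (2019), arXiv:1709.08604.

\bibitem{OT4} S.-J. Oh and D.~Tataru, \emph{The threshold conjecture for the energy critical hyperbolic Yang--Mills equation}, Ann. of Math. \textbf{194} (2021), arXiv:1709.08606.

\bibitem{RS} J.~C. Robinson and M.~Sier\.z\c{e}ga, \emph{Supersolutions for a class of semilinear heat equations}, Rev. Mat. Complut. \textbf{26} (2013).

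\bibitem{ST1} J.~Sterbenz and D.~Tataru, \emph{Energy dispersed large data wave maps in $2+1$ dimensions}, Comm. Math. Phys. \textbf{298} (2010).

\bibitem{ST2} J.~Sterbenz and D.~Tataru, \emph{Regularity of wave-maps in dimension $2+1$}, Comm. Math. Phys. \textbf{298} (2010).

\bibitem{TaoNLW} T.~Tao, \emph{Spacetime bounds for the energy-critical nonlinear wave equation in three spatial dimensions}, Dyn. Partial Differ. Equ. \textbf{3} (2006), arXiv:math/0601164.

\bibitem{Tao7} T.~Tao, \emph{Global regularity of wave maps VII. Control of delocalised or dispersed solutions}, arXiv:0908.0776.

\bibitem{U1} K.~Uhlenbeck, \emph{Connections with $L^p$ bounds on curvature}, Comm. Math. Phys. \textbf{83} (1982).

\bibitem{U2} K.~Uhlenbeck, \emph{Removable singularities in Yang--Mills fields}, Comm. Math. Phys. \textbf{83} (1982).

\end{thebibliography}

\end{document}
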